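\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Bb}{{\B^{\alpha}_{s,q}}}
\newcommand{\Bl}[1]{\B^{#1,\,\mathrm{loc}}}
\newcommand{\Cl}{\mathcal{C}^{\alpha}_{\mathrm{loc}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
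\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\title[A short proof of a tightness criterion]{A short proof of the
Furlan--Mourrat tightness criterion, with application to the Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the criterion of Furlan and Mourrat for tightness
in local Besov and H\"older spaces, for all exponents and on every open set.
It uses Taylor's formula, Young's and Markov's inequalities and Tychonoff's
theorem, and no theory of function spaces. We also simplify the application
to the critical Ising magnetization field.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary proof of the tightness
criterion of Furlan and Mourrat \cite[Theorem~2.30]{FM}. The criterion
says that a family of random distributions is tight in a local Besov space
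once the moments of its wavelet coefficients decay at a suitable rate. It
is a common tool in the study of scaling limits; recent uses include the
stochastic heat flow \cite{CSZ} and the six-vertex model \cite{DKLM}.

The general statement is Theorem~\ref{t.tight} below. Here is its form for
H\"older spaces on $\R^d$, which is \cite[Theorem~1.1]{FM}. The functions
$\phi$ and $(\psi^{(i)})_{1\le i<2^d}$ generate a compactly supported
wavelet basis of class $C^r$.

\begin{thm}\label{t.easy}
Let $p\in[1,\infty)$ and $|\beta|<r$. Let $(f_m)$ be random continuous
linear forms on $C^r_c(\R^d)$ such that, uniformly in $m$, $i$, $x\in\R^d$
and $n\ge0$,
\[
\E\big[|\la f_m,\phi(\cdot-x)\ra|^p\big]^{1/p}\le C,\qquad
2^{nd}\,\E\big[|\la f_m,\psi^{(i)}(2^n(\cdot-x))\ra|^p\big]^{1/p}
\le C2^{-n\beta}.
\]
Then $(f_m)$ is tight in $\Cl(\R^d)$ whenever $\alpha<\beta-d/p$.
\end{thm}

The proof in \cite{FM} first develops a theory of local Besov spaces. This
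comprises a description of the norms by coefficients, a multiplier theorem,
an equivalent family of local seminorms, a Besov embedding, a membership
criterion and a compact embedding (Propositions 2.14, 2.19, 2.22 and
2.25--2.27 there). For general exponents, the multiplier theorem is obtained
by passing to the Littlewood--Paley definition of the spaces and quoting the
product theorems of paradifferential calculus.

We use none of these results. With a partition of unity $(\theta_l)$, we
write the field as a single series
\[
f=\sum_{l}\sum_{n}\theta_l\,f^{l,n},
\]
where $f^{l,n}$ is the part of the wavelet expansion of $f$ at scale
$2^{-n}$ near the support of $\theta_l$. Each $f^{l,n}$ lies in a
deterministic finite-dimensional space, and with high probability each lies
in a small ball of that space. The product of these balls is compact, and
one kernel estimate (Lemma~\ref{l.block}) shows that the series converges
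uniformly on it. Membership and tightness follow together, for Besov and
H\"older spaces alike.

The ingredients of this argument are classical. Proving tightness by
finite-dimensional approximation goes back at least to de Acosta \cite{dA};
see Suquet \cite{Su} for Schauder decompositions. The kernel estimate is an
almost-orthogonality bound of the kind found in \cite{FJ,Me} and
\cite[Proposition~3.20]{Ha}. Our contribution is to arrange the proof so
that nothing else is needed. For an elementary approach to negative
H\"older spaces that avoids wavelets, see \cite{CZ}.

\smallskip

We then turn to the application made in \cite{FM}. Let $U\subseteq\R^2$ be
open, and let $(\sigma_y)$ be the critical Ising model on
$U_a=U\cap a\Z^2$ with $+$ or free boundary condition. The magnetization
field of \cite{CGN} is
\[
\Phi_a=a^{-1/8}\sum_{y\in U_a}\sigma_y\mathbf 1_{S_a(y)},
\]
where $S_a(y)$ is the open square with centre $y$ and side $a$. The next
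two statements are \cite[Theorems~1.2 and~1.3]{FM}.

\begin{thm}\label{t.Ising}
For all $\eps>0$ and $s,q\in[1,\infty]$, the family $(\Phi_a)_{a\in(0,1]}$
is tight in $\Bl{-1/8-\eps}_{s,q}(U)$.
\end{thm}

\begin{thm}\label{t.converse}
Let $U=\R^2$, $\eps>0$ and $s,q\in[1,\infty]$. The family
$(\Phi_a)_{a\in(0,1]}$ is not tight in $\Bl{-1/8+\eps}_{s,q}(\R^2)$, and
none of its limit points as $a\to0$ belongs to this space almost surely.
\end{thm}

Theorem~\ref{t.Ising} requires a bound on a sum of products of
nearest-neighbour distances. In \cite[Proposition~3.10]{FM} this sum is
split according to a directed graph, whose trees and cycles are summed by
the method of Abdesselam \cite{Ab}; see also \cite[Lemma~3.10]{JSW}. We
replace this step by one application of the Cauchy--Schwarz inequality.

\smallskip

Section~\ref{s.crit} proves the criterion, and Section~\ref{s.Ising} treats
the Ising model. Appendix~\ref{s.app} checks three standard points about
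the definitions.

\section{Tightness criterion}\label{s.crit}

We write $\|u\|_s$ for the norm of $L^s(\R^d)$, and $\|u\|_{C^t}$ for the
sum of the supremum norms of the derivatives of $u$ of order at most $t$.
Constants $C$ may change from line to line. They never depend on the scales
$j,n$ or on the index $m$.

Fix an integer $r\ge1$ and an orthonormal wavelet basis generated by
functions $\phi$, $(\psi^{(i)})_{1\le i<2^d}$ of class $C^r$ supported in
the ball $B(0,R)$. Such bases exist by \cite{Da88}. Put
$\Lambda_n=2^{-n}\Z^d$ and
\[
G_n=\{\phi(2^n(\cdot-x)):x\in\Lambda_n\},\qquad
H_n=\{\psi^{(i)}(2^n(\cdot-x)):x\in\Lambda_n,\ 1\le i<2^d\}.
\]
We call $x$ the \emph{centre} of the function. The operators
\[
\V_nu=2^{nd}\sum_{h\in G_n}\la u,h\ra h,\qquad
\W_nu=2^{nd}\sum_{h\in H_n}\la u,h\ra h
\]
are orthogonal projections, and $u=\V_ku+\sum_{n\ge k}\W_nu$ is an
orthogonal decomposition of $u\in L^2$ for each $k$. We use two further
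facts. The supports have \emph{bounded overlap}: each point lies in the
support of at most $C$ elements of $G_n\cup H_n$. Also,
\begin{equation}\label{e.moments}
\text{each $\psi^{(i)}$ is orthogonal to the polynomials of degree at most $r$.}
\end{equation}
This is well known \cite[Section~2.6]{Me}, and is reproved in
Remark~\ref{r.moments}.

\begin{defi}[Besov spaces, as in \cite{FM}]\label{d.Besov}
For $|\alpha|<r$ and $s,q\in[1,\infty]$, set
\begin{equation}\label{e.norm}
\|u\|_\Bb=\|\V_0u\|_s+\big\|(2^{n\alpha}\|\W_nu\|_s)_{n\ge0}\big\|_{\ell^q}.
\end{equation}
For $U\subseteq\R^d$ open, $\Bl{\alpha}_{s,q}(U)$ is the completion of
$C^\infty(U)$ for the seminorms $u\mapsto\|\chi u\|_\Bb$, where
$\chi\in C^\infty_c(U)$. We write $\Cl(U)=\Bl{\alpha}_{\infty,\infty}(U)$.
\end{defi}

As usual, the elements of the completion are regarded as distributions on
$U$ (Remark~\ref{r.completion}). For $\alpha<0$ one can also define $\Cl(U)$
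by test functions, and Remark~\ref{r.test} shows that our proof applies
directly to that definition as well.

\begin{lem}[Taylor estimate]\label{l.Taylor}
Let $0\le t\le r+1$, $0\le\ell\le r$ and $n\ge0$ be integers, and let
$u\in C^t_c(\R^d)$. Then $\W_nu$ is supported within distance $2R2^{-n}$ of
$\supp u$, and
\[
\|\W_nu\|_{C^\ell}\le C\,2^{n(\ell-t)}\|u\|_{C^t}.
\]
\end{lem}

\begin{proof}
The claim on the support is clear. Let $h\in H_n$. By \eqref{e.moments}, we
can subtract from $u$ its Taylor polynomial of degree $t-1$ at the centre
of $h$ without changing $\la u,h\ra$. Hence
$2^{nd}|\la u,h\ra|\le C2^{-nt}\|u\|_{C^t}$. We conclude by bounded overlap
and $\|h\|_{C^\ell}\le C2^{n\ell}$.
\end{proof}

Taking $t=r$ and $\ell=0$, we see that $\|u\|_\Bb\le C_L\|u\|_{C^r}$ for
$u$ supported in a compact set $L$. By mollification, it follows that
\begin{equation}\label{e.incl}
C^r_c(U)\subseteq\Bl{\alpha}_{s,q}(U).
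\end{equation}

\begin{lem}[One scale]\label{l.block}
Let $|\alpha|<r$, $s,q\in[1,\infty]$ and $\chi\in C^\infty_c(\R^d)$. For
all $n\ge0$ and $g\in\spn H_n$,
\[
\|\chi g\|_\Bb\le C_\chi\,2^{n\alpha}\|g\|_s.
\]
\end{lem}

\begin{proof}
The kernel $w_j(y,z)=2^{jd}\sum_{h\in H_j}h(y)h(z)$ of $\W_j$ is symmetric,
vanishes for $|y-z|\ge2R2^{-j}$, and satisfies
$\|w_j(y,\cdot)\|_{C^r}\le C2^{j(d+r)}$. The operator $\W_j\chi\W_n$ has
kernel
\[
T_{j,n}(y,z)=\int w_j(y,v)\chi(v)w_n(v,z)\dd v
=\W_n\big(\chi\,w_j(y,\cdot)\big)(z).
\]
For $0\le j\le n$, Lemma~\ref{l.Taylor} with $t=r$ and $\ell=0$ gives
\[
|T_{j,n}(y,z)|\le C\,2^{-r(n-j)}\;2^{jd}\,\mathbf 1_{\{|y-z|\le4R2^{-j}\}}.
\]
The same bound holds for $T_{n,j}(y,z)=T_{j,n}(z,y)$. Since $g=\W_ng$,
Young's convolution inequality yields
\[
\|\W_j(\chi g)\|_s\le C\,2^{-r|j-n|}\|g\|_s\qquad\text{for all }j,n\ge0.
\]
The argument for $j=0$, with the kernel of $\V_0$ in place of $w_0$, also
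gives $\|\V_0(\chi g)\|_s\le C2^{-rn}\|g\|_s$. Finally,
$\sum_{j\ge0}2^{j\alpha-r|j-n|}\le C2^{n\alpha}$ because $|\alpha|<r$.
\end{proof}

\begin{defi}[Spanning sequence]\label{d.span}
A \emph{spanning sequence} $\mathscr K$ of $U$ is a sequence of pairs
$(K,k)$, with $K\subseteq U$ compact, $k\ge0$ an integer and
$2^{-k}R<\dist(K,U^c)$, such that the sets $K$ increase and exhaust $U$:
every compact subset of $U$ is contained in one of them.
\end{defi}

For every compact $L\subseteq U$, there is then $(K,k)\in\mathscr K$ with
\begin{equation}\label{e.margin}
L+\overline B(0,2^{-k}R)\subseteq K.
\end{equation}
Indeed, if $U=\R^d$, take $K\supseteq L+\overline B(0,R)$. Otherwise, put
$\rho=\frac12\dist(L,U^c)$ and take $K\supseteq L+\overline B(0,\rho)$,
which forces $2^{-k}R<\dist(K,U^c)\le\rho$.

\begin{thm}[Tightness criterion]\label{t.tight}
Let $p\in[1,\infty)$, $s\in[p,\infty]$, $q\in[1,\infty]$ and
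$\alpha,\beta\in\R$ satisfy
\[
|\alpha|<r,\qquad \alpha<\beta':=\beta-\frac dp+\frac ds.
\]
Let $\mathscr K$ be a spanning sequence of $U$, and let $(f_m)$ be a family
of random continuous linear forms on $C^r_c(U)$. Suppose that each
$(K,k)\in\mathscr K$ has a constant $C$ such that, for all $m$, $i$ and
$n\ge k$,
\begin{align}
\sup_{x\in\Lambda_k\cap K}
\E\big[|\la f_m,\phi(2^k(\cdot-x))\ra|^p\big]^{1/p}&\le C,\label{e.h1}\\
\sup_{x\in\Lambda_n\cap K}2^{nd}\,
\E\big[|\la f_m,\psi^{(i)}(2^n(\cdot-x))\ra|^p\big]^{1/p}
&\le C2^{-n\beta}.\label{e.h2}
\end{align}
Then each $f_m$ belongs to $\Bl{\alpha}_{s,q}(U)$ almost surely, and
$(f_m)$ is tight in this space.
\end{thm}

The two conclusions of \cite[Theorem~2.30]{FM} are the cases $s=p$
(tightness in $\Bl{\alpha}_{p,q}(U)$ for $\alpha<\beta$) and $s=q=\infty$
(tightness in $\Cl(U)$ for $\alpha<\beta-d/p$). Theorem~\ref{t.easy}
follows by taking large balls $K$ and $k=0$; for $\alpha\le-r$, where
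Definition~\ref{d.Besov} does not apply, see Remark~\ref{r.test}.

\begin{proof}
Fix a locally finite partition of unity $(\theta_l)_{l\ge1}$ of $U$, with
$\theta_l\in C^\infty_c(U)$. For each $l$, choose $(K_l,k_l)\in\mathscr K$
satisfying \eqref{e.margin} with $L=\supp\theta_l$. Let $I_{l,n}$ be the
set of functions with centre in $K_l$ that belong to $G_n\cup H_n$ if
$n=k_l$, and to $H_n$ if $n>k_l$. Define
\[
f_m^{l,n}=2^{nd}\sum_{h\in I_{l,n}}\la f_m,h\ra\,h\qquad(l\ge1,\ n\ge k_l).
\]
This function lies in the finite-dimensional subspace
$E_{l,n}=\spn I_{l,n}$ of $C^r_c(U)$.

\smallskip
\emph{Step 1: the expansion.} Let $\eta\in C^\infty_c(U)$. By
\eqref{e.margin}, the wavelet expansion of $\theta_l\eta$ started at scale
$k_l$ involves only centres in $K_l$, so
\[
\theta_l\eta=\sum_{n\ge k_l}2^{nd}\sum_{h\in I_{l,n}}\la\theta_l\eta,h\ra\,h.
\]
All terms are supported in one compact subset of $U$. For $n>k_l$, the
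$n$-th term is $\W_n(\theta_l\eta)$, whose $C^r$ norm is $O(2^{-n})$ by
Lemma~\ref{l.Taylor} with $t=r+1$. We may therefore apply $f_m$ term by
term. Summing over the finitely many $l$ with $\theta_l\eta\ne0$, we get
\begin{equation}\label{e.series}
f_m=\sum_{l\ge1}\sum_{n\ge k_l}\theta_l\,f_m^{l,n}
\qquad\text{in the sense of distributions.}
\end{equation}

\smallskip
\emph{Step 2: the size of the terms.} By bounded overlap and $s\ge p$, any
coefficients $c=(c_h)_{h\in I_{l,n}}$ satisfy
\[
\Big\|\sum_hc_hh\Big\|_s\le C2^{-nd/s}\|c\|_{\ell^s}
\le C2^{-nd/s}\|c\|_{\ell^p}.
\]
The set $I_{l,n}$ has at most $C_l2^{nd}$ elements. Hence
\eqref{e.h1}--\eqref{e.h2} give
\[
\E\big[\|f_m^{l,n}\|_s^p\big]^{1/p}
\le C_l\,2^{-nd/s}\,2^{nd/p}\,2^{-n\beta}=C_l\,2^{-n\beta'}.
\]
Fix $\gamma\in(\alpha,\beta')$ and $\eps>0$. By Markov's inequality and a
sum over $n$, there are constants $A_l$ such that, for every $m$,
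\begin{equation}\label{e.Markov}
\P\big[\|f_m^{l,n}\|_s>A_l2^{-n\gamma}\text{ for some }n\ge k_l\big]
\le\eps2^{-l}.
\end{equation}

\smallskip
\emph{Step 3: the compact set.} The countable product of finite-dimensional
balls
\[
X=\prod_{l\ge1}\prod_{n\ge k_l}\big\{g\in E_{l,n}:\|g\|_s\le A_l2^{-n\gamma}\big\}
\]
is compact and metrizable. For $(g_{l,n})\in X$, consider the series
\[
S\big((g_{l,n})\big)=\sum_{l\ge1}\sum_{n\ge k_l}\theta_l\,g_{l,n}.
\]
By \eqref{e.incl}, each term is a continuous map from $X$ to
$\Bl{\alpha}_{s,q}(U)$. Given $\chi\in C^\infty_c(U)$, only finitely many
of the functions $\chi\theta_l$ are non-zero, and Lemma~\ref{l.block} gives
\[
\|\chi\theta_l\,g_{l,n}\|_\Bb\le C_{\chi\theta_l}A_l\,2^{-n(\gamma-\alpha)}
\qquad(n>k_l).
\]
So the series is uniformly Cauchy on $X$ for every seminorm. The space
$\Bl{\alpha}_{s,q}(U)$ is complete by definition, hence $S$ is a continuous
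map into it, and $S(X)$ is compact.

By \eqref{e.Markov}, the sequence $(f_m^{l,n})_{l,n}$ belongs to $X$ with
probability at least $1-\eps$. On this event, \eqref{e.series} says that
$f_m=S((f_m^{l,n})_{l,n})$, so $f_m$ is measurable there and lies in
$S(X)$. As $\eps$ is arbitrary and $S(X)$ does not depend on $m$, the
theorem follows.
\end{proof}

\begin{rem}
We have made explicit two hypotheses that are implicit in \cite{FM}. The
forms must be continuous, since otherwise their wavelet coefficients do not
determine them. Also, \cite[Definition~2.21]{FM} asks only that the sets
$K$ have union $U$, but exhaustion is used in the proof of Proposition~2.22
there, and it cannot be dropped. To see this, take $U=\R$, $k_l=0$,
$K_l=[-l,0]\cup[1/l,l]$ and $f_m=c_m\psi^{(1)}(2^m(\cdot-2^{-m}))$ for
$m\ge1$. Each $K_l$ contains finitely many of the centres $2^{-m}$, so
\eqref{e.h1}--\eqref{e.h2} hold for any constants $c_m$. Yet $(f_m)$ is
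unbounded if $c_m$ grows fast enough.
\end{rem}

\section{Application to the critical Ising model}\label{s.Ising}

\subsection{Facts about the model}
We use the spatial Markov property, monotonicity in the boundary condition
and spin-flip symmetry, together with the same two critical estimates as
\cite{FM}. Let $\mu(t)$ be the mean of $\sigma_0$ in $[-t,t]^2\cap\Z^2$
when the spins on $\{|y|_\infty=t\}$ are fixed to $+1$. Then
\begin{equation}\label{e.arm}
\mu(t)\le C(1+t)^{-1/8}\qquad(t\ge0),
\end{equation}
and for the model on the whole of $\Z^2$,
\begin{equation}\label{e.two}
\E[\sigma_y\sigma_{y'}]\ge c\,(1+|y-y'|)^{-1/4}.
\end{equation}
Both are found in \cite[Section~5]{DHN}, where $\mu(t)$ appears as the
one-arm probability of the wired FK model.

\subsection{Tightness of the magnetization field}

\begin{prop}\label{p.sum}
Consider the critical model on a subset of $\Z^2$ containing
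$[-2M,2M]^2\cap\Z^2$. Put $Q=[-M,M]^2\cap\Z^2$ and $N=2M+1$. For every
integer $p\ge2$,
\[
\sum_{y_1,\dots,y_p\in Q}\big|\E[\sigma_{y_1}\cdots\sigma_{y_p}]\big|
\le C_p\,N^{15p/8}.
\]
\end{prop}

\begin{proof}
As in \cite{CGN,FM}, we begin by isolating the points in disjoint boxes.
Set $t_i=\lfloor\frac12\min_{j\ne i}|y_i-y_j|_\infty\rfloor\le M$ and
$D_i=\{y:|y-y_i|_\infty<t_i\}$. These sets are disjoint and no edge joins
two of them. If $t_i=0$, then $D_i$ is empty and $y_i$ lies in no $D_j$.
Given the spins outside $\bigcup_iD_i$, the variables $\sigma_{y_i}$ are
therefore independent. By monotonicity and symmetry, their conditional
means lie in $[-\mu(t_i),\mu(t_i)]$. Thus \eqref{e.arm} gives
\begin{equation}\label{e.nn}
\big|\E[\sigma_{y_1}\cdots\sigma_{y_p}]\big|
\le C^pN^{-p/8}\prod_{i=1}^p\delta_i^{-1/8},\qquad
\delta_i=\min_{j\ne i}\frac{1+|y_i-y_j|_\infty}{N}\in(0,1].
\end{equation}

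Let $\mathbf E$ denote the average over independent uniform points
$y_1,\dots,y_p$ of $Q$. It remains to bound
$\mathbf E\prod_i\delta_i^{-1/8}$ uniformly in $N$. Define $\delta_i^-$ and
$\delta_i^+$ like $\delta_i$, but with the minimum restricted to $j<i$ and
to $j>i$ respectively; an empty minimum equals $1$. Then
$\delta_i=\min(\delta_i^-,\delta_i^+)\ge\delta_i^-\delta_i^+$. Reversing
the order of the points exchanges the two families, so the Cauchy--Schwarz
inequality gives
\[
\mathbf E\prod_i\delta_i^{-1/8}
\le\Big(\mathbf E\prod_i(\delta_i^-)^{-1/4}\Big)^{1/2}
\Big(\mathbf E\prod_i(\delta_i^+)^{-1/4}\Big)^{1/2}
=\mathbf E\prod_i(\delta_i^-)^{-1/4}.
\]
Now $\delta_i^-$ depends only on $y_1,\dots,y_i$, and
\[
\mathbf E\big[(\delta_i^-)^{-1/4}\,\big|\,y_1,\dots,y_{i-1}\big]
\le1+\sum_{j<i}\frac1{N^2}\sum_{y\in Q}
\Big(\frac{1+|y-y_j|_\infty}N\Big)^{-1/4}\le Ci.
\]
Averaging over $y_p,y_{p-1},\dots,y_1$ in turn gives the bound $C^pp!$.
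\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.Ising}]
Let $h$ be a bounded function supported in $B(x,\lambda)$, where
$B(x,10\lambda)\subseteq U$. We claim that, for all $a$ and all $p<\infty$,
\begin{equation}\label{e.field}
\E\big[|\la\Phi_a,h\ra|^p\big]^{1/p}\le C_p\|h\|_\infty\lambda^{15/8}.
\end{equation}
If $a\ge\lambda$, this follows from $|\Phi_a|\le\lambda^{-1/8}$. If
$a<\lambda$, we may assume that $p$ is even. Put $M=\lceil\lambda/a\rceil$
and let $y_0\in a\Z^2$ be closest to $x$. Only sites in $y_0+[-Ma,Ma]^2$
contribute to $\la\Phi_a,h\ra$, each with a weight at most
$a^{15/8}\|h\|_\infty$ in absolute value. Moreover,
$y_0+[-2Ma,2Ma]^2\subseteq U$. Expanding the $p$-th power and applying
Proposition~\ref{p.sum} gives \eqref{e.field}.

Take $r>\frac18+\eps$ and the spanning sequence
\[
K_l=\{x:|x|\le l,\ \dist(x,U^c)\ge10R2^{-l}\},\qquad k_l=l.
\]
By \eqref{e.field} with $\lambda=R2^{-n}$, the hypotheses
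\eqref{e.h1}--\eqref{e.h2} hold with $\beta=-\frac18$ for every finite $p$.
Apply Theorem~\ref{t.tight} with $p=s$ if $s<\infty$, and with $p>2/\eps$
if $s=\infty$.
\end{proof}

\subsection{Sharpness of the exponent}
We follow the second moment argument of \cite{FM}, with
Lemma~\ref{l.Taylor} in place of the equivalence of norms quoted there.

Write $\eta_{\lambda,x}=\lambda^{-d}\eta((\cdot-x)/\lambda)$. Let
$\eta\in C^t$ be supported in $B(0,1)$, with $t\le r$, and let
$\lambda\in(0,1]$. For $g\in\spn H_n$,
\begin{equation}\label{e.bump}
|\la g,\eta_{\lambda,x}\ra|\le C\|\eta\|_{C^t}
\min\big(1,(2^n\lambda)^{-t}\big)\,\lambda^{-d}\int_{B(x,(1+2R)\lambda)}|g|.
\end{equation}
This is trivial if $2^n\lambda\le1$. Otherwise, write the left side as
$|\la g,\W_n\eta_{\lambda,x}\ra|$ and apply Lemma~\ref{l.Taylor}.

\begin{proof}[Proof of Theorem~\ref{t.converse}]
The spaces decrease with the exponent, so we may assume that
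$\alpha=-\frac18+\eps<0$. Fix a smooth $\eta\ge0$ of integral $1$ supported
in $B(0,1)$, and $\chi\in C^\infty_c(\R^2)$ equal to $1$ on $B(0,2)$. For
$\lambda\in(0,1]$, set
\[
X_\lambda(F)=\lambda^{1/8}\int_{B(0,1)}|\la F,\eta_{\lambda,x}\ra|\dd x.
\]
For smooth $F$, expand $\chi F$ in wavelets. By \eqref{e.bump} with $t=1$
and Young's inequality,
\begin{align}
X_\lambda(F)&\le C\lambda^{1/8}\Big(\|\V_0(\chi F)\|_s
+\sum_{n\ge0}\min\big(1,(2^n\lambda)^{-1}\big)\|\W_n(\chi F)\|_s\Big)\notag\\
&\le C\lambda^{\eps}\|\chi F\|_\Bb.\label{e.upper}
\end{align}
The resulting bound extends to $F\in\Bl{\alpha}_{s,q}(\R^2)$ by density.

For $a\le\lambda$, the variable
$Z=\lambda^{1/8}\la\Phi_a,\eta_{\lambda,x}\ra$ satisfies $\E Z^2\ge c$ by
\eqref{e.two} and $\E Z^4\le C$ by \eqref{e.field}. H\"older's inequality
then gives $\E|Z|\ge c$. By uniform integrability, the bounds $\E|Z|\ge c$
and $\E Z^2\le C$ pass to any limit point $\Phi$. So for $F=\Phi$ and for
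$F=\Phi_\lambda$, we have $\E X_\lambda(F)\ge c$ and
$\E[X_\lambda(F)^2]\le C$.

If either assertion of the theorem failed, then for the corresponding $F$
and every $\delta>0$ there would be $A$ with
$\P[\|\chi F\|_\Bb>A]\le\delta$ for all $\lambda$. By \eqref{e.upper} and
the Cauchy--Schwarz inequality, this would give
$c\le CA\lambda^\eps+C\sqrt\delta$. This is absurd when $\delta$, and then
$\lambda$, are small.
\end{proof}

\appendix
\section{}\label{s.app}

\begin{rem}[Vanishing moments]\label{r.moments}
We prove \eqref{e.moments} by the argument of \cite[Section~5.5]{Da92}.
Put $b_\kappa=\int y^\kappa\psi^{(i)}(y)\dd y$, and suppose that the least
order $t=|\kappa|$ of a non-zero moment is at most $r$. For dyadic $x$ and
large $n$, the function $\psi^{(i)}(2^n(\cdot-x))$ belongs to $H_n$ and is
orthogonal to $\phi$. By Taylor's formula,
\[
0=2^{nt}\int\phi(x+2^{-n}y)\psi^{(i)}(y)\dd y
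\xrightarrow[n\to\infty]{}
\sum_{|\kappa|=t}\frac{b_\kappa}{\kappa!}\,\partial^\kappa\phi(x).
\]
By continuity, the last sum vanishes for all $x$. So $\widehat\phi$ times a
non-zero polynomial is zero, which is impossible as $\phi\ne0$.
\end{rem}

\begin{rem}[The completion consists of distributions]\label{r.completion}
Let $u\in C^\infty(U)$ and $\eta\in C^r_c(U)$, and let $\chi=1$ on
$\supp\eta$. Expanding $\la\chi u,\eta\ra$ by scales, H\"older's inequality
and Lemma~\ref{l.Taylor} give
$|\la u,\eta\ra|\le C_\chi\|\chi u\|_\Bb\|\eta\|_{C^r}$, because
$\alpha>-r$. Thus each $u\in\Bl{\alpha}_{s,q}(U)$ defines a continuous form
on $C^r_c(U)$, which is determined by its values on $C^\infty_c(U)$. This
form defines $\V_0(\chi u)$ and $\W_n(\chi u)$ for every $\chi$. Formula
\eqref{e.norm} for $\|\chi u\|_\Bb$ remains valid, since a Cauchy sequence
in $\ell^q(L^s)$ converges to its coordinatewise limit. Hence the form
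determines $u$.
\end{rem}

\begin{rem}[H\"older spaces by test functions]\label{r.test}
For $\alpha<0$ and $r_0=-\lfloor\alpha\rfloor$, the H\"older norm of
\cite[Definition~2.1]{FM} is
\[
\|u\|_{\mathcal C^\alpha}=\sup\lambda^{-\alpha}|\la u,\eta_{\lambda,x}\ra|,
\]
where the supremum is over $\lambda\in(0,1]$, $x\in\R^d$ and $\eta$
supported in $B(0,1)$ with $\|\eta\|_{C^{r_0}}\le1$. The proof of
Theorem~\ref{t.tight} uses the norm only through \eqref{e.incl} and
Lemma~\ref{l.block}. Here \eqref{e.incl} holds because
$\|u\|_{\mathcal C^\alpha}\le C\|u\|_\infty$. For the lemma, apply
\eqref{e.bump} to $\chi(x+\lambda\,\cdot)\eta$ with $t=\min(r,r_0)$. By
H\"older's inequality,
\[
|\la\chi g,\eta_{\lambda,x}\ra|\le
C_\chi\min\big(1,(2^n\lambda)^{-t}\big)\lambda^{-d/s}\|g\|_s
\qquad(g\in\spn H_n).
\]
If $\alpha\ge-r$, the minimum is at most $(2^n\lambda)^\alpha$, and
$s=\infty$ gives
$\|\chi g\|_{\mathcal C^\alpha}\le C_\chi2^{n\alpha}\|g\|_\infty$, as
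required. If $\alpha<-r$, the choice $s=\max(p,d/(-r-\alpha))$ gives
$\|\chi g\|_{\mathcal C^\alpha}\le C_\chi2^{-nr}\|g\|_s$. When $\beta>-r$
and $\alpha<\beta-d/p$, this choice satisfies $-r<\beta'$, and the proof
goes through with $\gamma\in(-r,\beta')$.
\end{rem}

\end{document}
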